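\documentclass[12pt,reqno]{amsart}

\usepackage{a4wide,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\def\supp{\operatorname{supp}}
\def\conv{\operatorname{conv}}
\allowdisplaybreaks

\begin{document}

\title{Weighted inequalities for the Laplace transform in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the pairs of $\sigma$-finite measures on $\R^2$ for which
\begin{equation*}
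\bigg(\int\bigg(\int e^{x\cdot y}f(y)\,d\sigma(y)\bigg)^q d\omega(x)\bigg)^{\frac1q}\le C\bigg(\int f^p\,d\sigma\bigg)^{\frac1p}
\end{equation*}
holds for all $f\ge0$, where $1<p,q<\infty$. For $p\le q$ it is necessary and sufficient to test this inequality and its dual on exponential functions. For $q<p$ the same is true of their vector-valued forms. This solves the two-weight problem for the double Laplace transform and for the heat kernel in the plane, without restrictions on the weights. For $p=q$ the dimension is critical: the characterization fails in $\R^d$ for every $d\ge3$.

The proof rests on a random discretization adapted to the extremal functions.
\end{abstract}

\maketitle

\section{Introduction and the main results}

In this paper we determine the weights for which the two-dimensional Laplace transform is bounded between weighted Lebesgue spaces. No doubling, monotonicity or product structure is assumed.

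Let $1<p,q<\infty$, let $p',q'$ be the conjugate exponents, and let $\sigma,\omega$ be nonzero $\sigma$-finite Borel measures on $\R^d$. Put
\begin{equation*}
Kf(x)=\int e^{x\cdot y}f(y)\,d\sigma(y),\qquad K^*g(y)=\int e^{x\cdot y}g(x)\,d\omega(x).
\end{equation*}
We look for two-sided estimates of the least $C\in[0,\infty]$ such that
\begin{equation}\label{main}
\|Kf\|_{L^q(\omega)}\le C\|f\|_{L^p(\sigma)}\qquad\text{for all measurable }f\ge0.
\end{equation}

The case $d=2$ contains several classical problems. The substitutions $x\mapsto-x$ and $f\mapsto fv^{p'-1}$ lead from \eqref{main} to
\begin{equation}\label{laplace}
\bigg(\int_Q(\cL f)^q w\bigg)^{\frac1q}\le C\bigg(\int_Q f^pv\bigg)^{\frac1p},\qquad \cL f(x)=\int_Qe^{-x\cdot y}f(y)\,dy,
\end{equation}
where $Q=(0,\infty)^2$. Factors of the kernel that depend on one variable only can be absorbed in the measures. Hence \eqref{main} covers the heat kernel and the Mehler kernel on $\R^2$ at a fixed time. Since
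\begin{equation*}
-\frac{(x-y)^2}{4t}=\Big(\frac x{2t},-\frac1{4t}\Big)\cdot(y,y^2)-\frac{x^2}{4t},
\end{equation*}
it also covers the heat extension from the line to the half-plane, with an arbitrary measure on each. Finally, the kernels $\exp(-(y_1/x_1)^N-(x_2/y_2)^N)$ become $e^{x\cdot y}$ after a change of variables. As $N\to\infty$, they tend to the kernel of the superposition of the Hardy operator in the first variable and the Copson operator in the second.

The theory of weighted inequalities aims at necessary and sufficient conditions valid for \emph{all} weights. Such conditions are known for Volterra operators whose kernels satisfy Oinarov's condition \cite{BK,Oi,Kr}. Gogatishvili, Mihula, Pick, Tur\v cinov\'a and \"Unver \cite{GMPTU} found them for a superposition of the Copson and the Hardy operator on an interval; see also \cite{GPU}. Their method cuts the interval at the points where the primitive of a weight doubles. It depends on the order of the line and on the fact that the kernels split into finitely many products. The Laplace transform in the plane offers neither.

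Earlier work on the Laplace transform proceeds by comparison with Hardy operators. On the half-line, sufficient conditions go back to Andersen and Heinig \cite{AH}, and Bloom \cite{Bl} obtained a characterization when one of the weights is doubling. Further results are in \cite{Ra1,De}. For the double transform, Rakotondratsimba \cite{Ra2} gave necessary conditions and sufficient conditions, which agree on a class of weights. The closest characterization for arbitrary weights that we know of is Sawyer's theorem on the two-dimensional Hardy operator \cite{Sa1}. The idea of testing an operator together with its adjoint is also Sawyer's \cite{Sa2}.

We do not compare $K$ with any other operator, and we discretize the extremal functions instead of the weights. A pair of extremal functions defines a probability measure on $\R^2\times\R^2$, of the kind known as a static Schr\"odinger bridge \cite{Le}. We show that the conditional distributions of every such measure overlap by an absolute amount, and that an overlap produces an almost extremal exponential function. The discretization is a random one and uses the sampling idea of Clarkson and Shor \cite{CS}.

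To state the result, fix increasing sequences $\{X_n\}$ and $\{Y_n\}$ of bounded Borel sets with $0<\omega(X_n)<\infty$ and $0<\sigma(Y_n)<\infty$, whose unions carry $\omega$ and $\sigma$, respectively. Any such sequences will do. For finite measures with compact supports we take the supports themselves, and then $n$ plays no role. For $z\in\R^d$ let
\begin{equation*}
f_{z,n}(y)=\frac{e^{z\cdot y}\chi_{Y_n}(y)}{\big(\int_{Y_n}e^{pz\cdot t}\,d\sigma(t)\big)^{1/p}},\qquad
g_{z,n}(x)=\frac{e^{z\cdot x}\chi_{X_n}(x)}{\big(\int_{X_n}e^{q'z\cdot s}\,d\omega(s)\big)^{1/q'}}.
\end{equation*}

\begin{thma}
Let $d=2$, $1<p,q<\infty$, and let $\sigma,\omega$ be nonzero $\sigma$-finite Borel measures on $\R^2$. Then \eqref{main} holds with a finite constant if and only if one of the following is true:

{\rm(i)} $p\le q$,
\begin{equation*}
C_1:=\sup_{z,n}\|Kf_{z,n}\|_{L^q(\omega)}<\infty\quad\text{and}\quad C_2:=\sup_{z,n}\|K^*g_{z,n}\|_{L^{p'}(\sigma)}<\infty;
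\end{equation*}

{\rm(ii)} $q<p$,
\begin{equation*}
C_3:=\sup_{\rho,n}\bigg\|\bigg(\int(Kf_{z,n})^p\,d\rho(z)\bigg)^{\frac1p}\bigg\|_{L^q(\omega)}<\infty
\end{equation*}
and
\begin{equation*}
C_4:=\sup_{\rho,n}\bigg\|\bigg(\int(K^*g_{z,n})^{q'}\,d\rho(z)\bigg)^{\frac1{q'}}\bigg\|_{L^{p'}(\sigma)}<\infty,
\end{equation*}
where $\rho$ runs over the probability measures on $\R^2$.

Moreover, with constants depending only on $p$ and $q$,
\begin{equation*}
C\approx\begin{cases}C_1+C_2&\text{in the case {\rm(i)},}\\ C_3+C_4&\text{in the case {\rm(ii)}.}\end{cases}
\end{equation*}
\end{thma}

Measures supported on a line are allowed, so $d=1$ is included. Conditions of the form (ii) are akin to the sequential testing conditions of \cite{HHL}. In the case (i) the criterion involves only the Laplace transforms of the weights.

\begin{cor}\label{C:laplace}
Let $1<p\le q<\infty$. Let $v,w$ be positive functions on $Q$ such that $v^{1-p'}$ and $w$ are locally integrable in $Q$. Put $\sigma_n=v^{1-p'}\chi_{[1/n,n]^2}$ and $w_n=w\chi_{[1/n,n]^2}$. Then the best constant in \eqref{laplace} is equivalent to
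\begin{equation*}
\sup_{z\in Q,\,n\ge2}\Bigg[\frac{\big(\int_Q\cL\sigma_n(x+z)^qw(x)\,dx\big)^{1/q}}{\cL\sigma_n(pz)^{1/p}}
+\frac{\big(\int_Q\cL w_n(y+z)^{p'}v(y)^{1-p'}\,dy\big)^{1/p'}}{\cL w_n(q'z)^{1/q'}}\Bigg].
\end{equation*}
\end{cor}

Our second theorem shows that the dimension cannot be raised and that both tests are needed.

\begin{thmb}
Let $1<p=q<\infty$ and $m\in\mathbb N$. There are finite measures with compact supports such that, with constants depending only on $p$,

{\rm(i)} $C\approx m$, $C_1\lesssim m^{1/p}$ and $C_2\lesssim m^{1/p'}$, if $d\ge3$;

{\rm(ii)} $C\approx m^{1/p}$ and $C_2\lesssim1$, if $d=2$.

\noindent By duality, $C_1$ alone does not control $C$ in the plane either.
\end{thmb}

We do not treat $p=1$ or $q\le1$. The constants in Theorem~A come from an argument by contradiction and are not computed.

Section~\ref{S:background} contains the discretization and reduces Theorem~A to a statement about overlaps. That statement and the main results are proved in Section~\ref{S:proofs}.

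\section{Background results and a random discretization}\label{S:background}

Throughout this section $d=2$. We write $a(x)$ for the first coordinate of $x$ and $b(y)$ for the second coordinate of $y$. The letters $\PP$ and $\E$ stand for probability and expectation, and $\E[U;A]=\E[U\chi_A]$. For a finite measure $\lambda$, a real measurable function $h$ and $\eta>0$, we have
\begin{equation}\label{rank}
\lambda\big\{\xi:\lambda\{h\le h(\xi)\}<\eta\big\}\le\eta,\qquad \lambda\big\{\xi:\lambda\{h\ge h(\xi)\}<\eta\big\}\le\eta.
\end{equation}

\begin{defi}
A \emph{bridge} consists of compactly supported probability measures $\mu,\nu$ on $\R^2$ and continuous functions $\varphi,\psi$ on $\R^2$ with the following property. If
\begin{equation*}
\ell(x,y)=x\cdot y-\varphi(x)-\psi(y),\qquad \kappa=e^\ell,
\end{equation*}
then $\nu_x:=\kappa(x,\cdot)\nu$ and $\mu_y:=\kappa(\cdot,y)\mu$ are probability measures for all $x,y\in\R^2$. We put $\pi=\kappa\,(\mu\otimes\nu)$.
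\end{defi}

The \emph{transpose} of a bridge is obtained by interchanging the roles of $x$ and $y$. Every statement below has a transposed version, and an asterisk denotes the transposed quantity. For fixed $t,y$ the function $\ell(\cdot,t)-\ell(\cdot,y)$ is affine, and
\begin{equation}\label{cross}
(s-x)\cdot(t-y)=\ell(s,t)-\ell(s,y)-\ell(x,t)+\ell(x,y).
\end{equation}
We call $j(x,y)=\lfloor\ell(x,y)\rfloor$ the \emph{level} of $(x,y)$, and set
\begin{equation*}
u(x,y)=-\log\nu_x\{t:j(x,t)=j(x,y)\},\qquad u^*(x,y)=-\log\mu_y\{s:j(s,y)=j(x,y)\}.
\end{equation*}
These functions are nonnegative and finite $\pi$-almost everywhere.

Consider a finite tree whose vertices are variables in $\R^2$, alternately of the first kind (letters $x,s$) and of the second kind (letters $y,t$). Give the vertices of the first kind the measure $\mu$ and the others the measure $\nu$, and use as a density the product of $\kappa$ over the edges. The result is a probability measure, which we call a \emph{random tree}. Each edge has the law $\pi$, and each subtree is a random tree. Given a vertex $x$, the branches at $x$ are independent and each neighbour of $x$ has the law $\nu_x$. The transposed statement holds at a vertex $y$.

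The \emph{random path} $s\,y\,x\,t$ is the tree with edges $(s,y)$, $(x,y)$, $(x,t)$. On it we define the \emph{overlaps}
\begin{equation*}
O=\min\Big\{1,\frac{\kappa(s,t)}{\kappa(x,t)}\Big\},\qquad O^*=\min\Big\{1,\frac{\kappa(s,t)}{\kappa(s,y)}\Big\},
\end{equation*}
and four functions on $\R^2\times\R^2$,
\begin{align*}
\theta_1(x,y)&=\E[O\mid x,y],&\theta_2(x,t)&=\E[O\mid x,t],\\
\theta_1^*(x,y)&=\E[O^*\mid x,y],&\theta_2^*(s,y)&=\E[O^*\mid s,y].
\end{align*}
Note that
\begin{equation}\label{theta1}
\theta_1(x,y)=\iint\min\{\kappa(x,t),\kappa(s,t)\}\,d\nu(t)\,d\mu_y(s).
\end{equation}

We shall work with sequences of bridges, and we suppress their index $n$. For real random variables $U,V$ and an event $\cG$, all depending on $n$, we write
\begin{align*}
U\preceq V\text{ on }\cG&\quad\text{if}\quad\lim_{R\to\infty}\limsup_{n\to\infty}\PP(\cG\cap\{U>V+R\})=0,\\
U\prec V\text{ on }\cG&\quad\text{if}\quad\lim_{n\to\infty}\PP(\cG\cap\{U>V-R\})=0\text{ for every }R.
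\end{align*}
Thus $\preceq$ is an inequality up to an error bounded in probability, while $\prec$ means that $V-U$ tends to infinity. A chain of these relations containing one $\prec$ yields $\prec$. A statement holds \emph{with high probability} on $\cG$ if the part of $\cG$ where it fails has probability tending to zero. We omit $\cG$ when it is the whole space.

\begin{lem}\label{L:basic}
Let $\cF$ be a $\sigma$-algebra, let $x$ and a real variable $\tau$ be $\cF$-measurable, and let $t$ have the conditional law $\nu_x$ given $\cF$.

{\rm(a)} If $h$ is an $\cF$-measurable random function on $\R^2$, positive and $\nu$-integrable, then $\log h(t)\preceq\ell(x,t)+\log\int h\,d\nu$. In particular, $\ell(s,t)\preceq\ell(x,t)$ for every $\cF$-measurable point $s$.

{\rm(b)} Let $k$ be an integer-valued random variable, and let $w$ be the conditional probability, given $\cF$, of the value that $k$ has taken. Then $-\log w\preceq2\log(1+|k-\tau|)$. In particular, $u(x,t)\preceq2\log(1+|\ell(x,t)-\tau|)$.

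{\rm(c)} $\displaystyle\log\int\min\Big\{1,\frac{\kappa(x,y)^2}{\kappa(x,t)^2}\Big\}\,d\nu(y)\preceq-\ell(x,t)-u(x,t)$.
\end{lem}

\begin{proof}
Each assertion follows from Markov's inequality. For (a), the variable $h(t)/(\kappa(x,t)\int h\,d\nu)$ has expectation $1$; the special case is $h=\kappa(s,\cdot)$. For (b),
\begin{equation*}
\E\big[w^{-1}(1+|k-\tau|)^{-2}\bigm|\cF\big]\le\sum_{i\in\mathbb Z}(1+|i-\tau|)^{-2}\le4;
\end{equation*}
the special case is $k=j(x,t)$. For (c), put $j=j(x,t)$ and $w_i=\nu_x\{y:j(x,y)=i\}$. The integral is at most
\begin{equation*}
\sum_ie^{-i}w_i\min\{1,e^{2(i+1-j)}\}\le e^{2-j}w_j\cdot\frac1{w_j}\sum_ie^{-|i-j|}w_i .
\end{equation*}
Here $w_j=e^{-u(x,t)}$, and the last factor has conditional expectation at most $\sum_ie^{-|i|}<3$.
\end{proof}

The next two lemmas are the only facts about the plane that we need besides elementary linear algebra.

\begin{lem}\label{L:side}
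Let $x,y\in\R^2$ and $\eta>0$.

{\rm(a)} If $\mu_y\{a\le a(x)\}\ge\eta$ and $\mu_y\{a\ge a(x)\}\ge\eta$, then $b(t)-b(y)$ is nonzero and of constant sign on $\{t:\ell(x,t)>\ell(x,y)+\log(1/\eta)\}$.

{\rm(b)} If $\nu_x\{b\le b(y)\}\ge\eta$ and $\nu_x\{b\ge b(y)\}\ge\eta$, then $a(s)-a(x)$ is nonzero and of constant sign on $\{s:\ell(s,y)>\ell(x,y)+\log(1/\eta)\}$.

The signs can be chosen as Borel functions of $(x,y)$.
\end{lem}

\begin{proof}
Let $s^-$ and $s^+$ be the barycentres of the restrictions of $\mu_y$ to the two half-planes in (a). Some convex combination of $s^-$ and $s^+$ has the form $x+(0,h)$, where $h$ is a Borel function of $(x,y)$. For any $t$, the function $G=\ell(\cdot,t)-\ell(\cdot,y)$ is affine and $\int e^G\,d\mu_y=1$. By Jensen's inequality, $G(s^\pm)\le\log(1/\eta)$. Hence
\begin{equation*}
\ell(x,t)-\ell(x,y)+h\,(b(t)-b(y))=G(x+(0,h))\le\log(1/\eta),
\end{equation*}
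so $h\,(b(t)-b(y))<0$ on the set in question. The proof of (b) is the same, with a point $y+(h,0)$.
\end{proof}

The following bound is classical (cf.~\cite{CS}), and we recall its proof.

\begin{lem}\label{L:pairs}
Among $N$ points of $\R^3$, not necessarily distinct, at most $4N$ pairs can be strictly separated from the remaining points by a plane.
\end{lem}

\begin{proof}
We may assume that $N\ge5$. A small perturbation preserves strict separation, so we may also assume general position. Suppose that the convex hull has $N_0$ vertices. By Euler's formula it has at most $3N_0$ edges. Every separable pair contains a vertex. If both of its points are vertices, they span an edge, because the vertices in an open half-space induce a connected subgraph. For each interior point fix four vertices whose convex hull contains it. A half-space containing the point contains one of the four, so the point belongs to at most four separable pairs. The total is at most $3N_0+4(N-N_0)$.
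\end{proof}

We now come to the discretization. Put $M(y,j)=\mu\{s:j(s,y)=j\}$. Then
\begin{equation}\label{M}
e^jM(y,j)\le\mu_y\{s:j(s,y)=j\}\le e^{j+1}M(y,j).
\end{equation}
In particular, $-\log M(y,j(x,y))$ differs from $\ell(x,y)+u^*(x,y)$ by at most $1$.

\begin{prop}\label{P:poisson}
Let $\cE\subset\R^2\times\R^2$ be a Borel set and let $R\ge0$. On the random path $s\,y\,x\,t$, let $A$ be the event that
\begin{equation*}
(x,y),(x,t)\in\cE,\qquad\ell(s,y)\le\ell(x,y),\qquad M(t,j(x,t))\ge e^{-R}M(y,j(s,y)).
\end{equation*}
Then
\begin{equation*}
\PP(A)^2\le8e^{R+8}\,\E[O;\,(x,y),(x,t)\in\cE].
\end{equation*}
\end{prop}

\begin{proof}
Let $J$ be the finite set of levels taken on $\supp\mu\times\supp\nu$. Let $\Lambda$ be the measure on $\R^2\times J$ that equals $e^j\nu$ on $\R^2\times\{j\}$. We say that $F=(y,j)$ \emph{covers} $x$ if $\ell(x,y)\ge j$. Summing a geometric series and using \eqref{M}, we get
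\begin{equation}\label{depth}
\Lambda\{F:F\text{ covers }x\}\le2\quad\text{for all }x,\qquad\sum_je^jM(y,j)\le1\quad\text{for all }y.
\end{equation}

Let $\Pi$ be a Poisson process with intensity $\Lambda$; its points are counted with multiplicity. Consider an ordered pair $F=(y,j)$, $G=(t,k)$ of distinct members of $\Pi$. If $M(G)<e^{-R}M(F)$, put $Z_{FG}=0$. Otherwise let $Z_{FG}$ be the $\mu_y$-measure of the set of those $x$ for which
\begin{equation}\label{marked}
(x,y),(x,t)\in\cE,\qquad\ell(x,y)\ge j,\qquad j(x,t)=k,
\end{equation}
and which are covered by no other member of $\Pi$. We estimate three sums over such pairs. The first two are computed by the multivariate Mecke formula \cite[Chapter~4]{LP},
\begin{equation*}
\E\sum_{F\ne G}H(F,G,\Pi\setminus\{F,G\})=\iint\E H(F,G,\Pi)\,d\Lambda(F)\,d\Lambda(G),\qquad H\ge0.
\end{equation*}

By \eqref{depth}, a fixed $x$ is left uncovered by $\Pi$ with probability at least $e^{-2}$. By \eqref{M}, the measure $M\Lambda$ dominates $e^{-1}$ times the law of $(y,j(s,y))$. Also $e^k\ge e^{-1}\kappa(x,t)$ when $j(x,t)=k$. Therefore
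\begin{equation}\label{first}
\E\sum M(F)Z_{FG}\ge e^{-4}\,\PP(A).
\end{equation}

Next, $Z_{FG}^2$ is at most the $\mu_y\otimes\mu_y$-measure of the set of $(x,s)$ such that $x$ satisfies \eqref{marked} and $j(s,t)=k$. For such points $e^k\le\min\{\kappa(x,t),\kappa(s,t)\}=\kappa(x,t)\,O$. Together with the second inequality in \eqref{depth}, this gives
\begin{equation}\label{second}
\E\sum M(F)Z_{FG}^2\le\E[O;\,(x,y),(x,t)\in\cE].
\end{equation}

Finally, represent $(y,j)$ by the point $(y,-\psi(y)-j)\in\R^3$. It covers $x$ exactly when its scalar product with $(x,1)$ is at least $\varphi(x)$. Thus, if $Z_{FG}>0$, a plane strictly separates $\{F,G\}$ from the rest of $\Pi$. Apply Lemma~\ref{L:pairs} to $\{F\in\Pi:M(F)>\lambda\}$ and integrate over $\lambda>0$. We find that the sum of $\min\{M(F),M(G)\}$ over the unordered separable pairs is at most $4\sum_{F\in\Pi}M(F)$. If $Z_{FG}>0$, then $M(F)\le e^R\min\{M(F),M(G)\}$. Hence
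\begin{equation}\label{third}
\E\sum_{Z_{FG}>0}M(F)\le8e^R\int M\,d\Lambda\le8e^R.
\end{equation}
The assertion follows from \eqref{first}--\eqref{third} by the Cauchy--Schwarz inequality.
\end{proof}

It remains to connect bridges with \eqref{main}. From now on $C_3$ and $C_4$ are defined by the formulas in Theorem~A for all $p$ and $q$.

\begin{prop}\label{P:testing}
Let $1<p,q<\infty$, and let $\sigma,\omega$ be nonzero finite measures on $\R^2$ with compact supports. There is a bridge such that, for every $\eps\in(0,1)$,
\begin{align}
\pi\big\{\min\{\theta_1,\theta_2\}\ge2\eps\big\}\ge\eps&\quad\text{implies}\quad C_4\ge\eps^{2q+3}C,\label{imp1}\\
\pi\big\{\min\{\theta_1^*,\theta_2^*\}\ge2\eps\big\}\ge\eps&\quad\text{implies}\quad C_3\ge\eps^{2p'+3}C.\label{imp2}
\end{align}
Here it suffices to use $z\in(q-1)\conv\supp\sigma$ in $C_4$ and $z\in(p'-1)\conv\supp\omega$ in $C_3$.
\end{prop}

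\begin{proof}
The operator $K\colon L^p(\sigma)\to L^q(\omega)$ is compact, so its norm $C$ is attained at some $f\ge0$ of norm $1$. Put $g=(Kf/C)^{q-1}$. Then $\|g\|_{L^{q'}(\omega)}=1$, and the case of equality in H\"older's inequality gives
\begin{equation*}
Kf=Cg^{q'-1},\qquad K^*g=Cf^{p-1}.
\end{equation*}
We use these equations to define $f$ and $g$ as positive continuous functions on $\R^2$. They say that
\begin{equation*}
\mu=g^{q'}\omega,\qquad\nu=f^p\sigma,\qquad\kappa(x,y)=\frac{e^{x\cdot y}}{Cg(x)^{q'-1}f(y)^{p-1}}
\end{equation*}
form a bridge. For every $F\ge0$,
\begin{equation}\label{doob}
\|gF\|_{L^{q'}(\omega)}=\|F\|_{L^{q'}(\mu)},\qquad K^*(gF)(y)=Cf(y)^{p-1}\int F\,d\mu_y.
\end{equation}
By transposition, it is enough to prove \eqref{imp1}.

Let $N=\lceil q\rceil$ and $\vartheta=(q-1)/N<1$. Consider the random tree with edges $(x,y)$, $(x,t)$, $(s,t)$ and $(s,t_1),\dots,(s,t_N)$. Put $W=(t,s,t_1,\dots,t_N)$ and define a random function by
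\begin{equation*}
F_W(\xi)^{q'}=\kappa(\xi,t)\prod_{i=1}^N\bigg(\frac{\kappa(\xi,t_i)}{\kappa(s,t_i)}\bigg)^{\vartheta}.
\end{equation*}
Since $1+N\vartheta=q$ and $(q'-1)q=q'$, the function $gF_W$ is a constant multiple of $e^{z\cdot\xi}$, where
\begin{equation*}
z=z(W)=\frac1{q'}\Big(t+\vartheta\sum_it_i\Big)\in(q-1)\conv\supp\sigma.
\end{equation*}
Given $t$ and $s$, the $N$ factors in the product are independent, and each has expectation at most $1$ by Jensen's inequality. So $\E\|F_W\|_{L^{q'}(\mu)}^{q'}\le1$. Let $\rho$ be the image of the measure $\|F_W\|_{L^{q'}(\mu)}^{q'}\,d\PP$ under $z(W)$. Its mass is at most $1$. Using it in $C_4$, we obtain from \eqref{doob}
\begin{equation}\label{C4}
C_4\ge C\,\|\Phi\|_{L^{p'}(\nu)}\ge C\int\Phi\,d\nu,\qquad\text{where}\quad\Phi(y)^{q'}=\int\Big(\int F_W\,d\mu_y\Big)^{q'}d\PP(W).
\end{equation}

Put $\kappa_2(y,t)=\int\kappa(\xi,y)\kappa(\xi,t)\,d\mu(\xi)$. Let $B$ be the event that
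\begin{equation*}
\kappa_2(y,t)\ge\eps\kappa(x,t)\qquad\text{and}\qquad\kappa(x,t_i)\ge\eps\kappa(s,t_i)\quad\text{for }i=1,\dots,N.
\end{equation*}
Given $(x,t)$, the first condition is independent of the others. We use the inequality $\PP(U\ge\eps)\ge\E\min\{1,U\}-\eps$. By the concavity of $\min\{1,\cdot\}$, the first condition has conditional probability at least $\theta_2(x,t)-\eps$. By \eqref{theta1}, each of the others has conditional probability at least $\theta_1(x,t)-\eps$. They are independent and equally likely given $(x,t,s)$, so by Jensen's inequality they hold together with conditional probability at least $(\theta_1(x,t)-\eps)_+^N$. The hypothesis of \eqref{imp1} therefore gives $\PP(B)\ge\eps^{N+2}$.

On $B$ we have
\begin{equation*}
F_W(x)\ge\eps^{q-1}\kappa(x,t)^{1/q'}\ge\eps^q\kappa(x,t)\kappa_2(y,t)^{-1/q}.
\end{equation*}
The law of $x$ given $(y,W)$ is $\kappa(\cdot,t)\mu_y/\kappa_2(y,t)$, whence
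\begin{equation*}
\int F_W\,d\mu_y\ge\eps^q\kappa_2(y,t)^{1/q'}\,\PP(B\mid y,W).
\end{equation*}
The law of $W$ given $y$ has the density $\kappa_2(y,t)$ with respect to its unconditional law. So Jensen's inequality yields $\Phi(y)\ge\eps^q\PP(B\mid y)$. By \eqref{C4}, $C_4\ge\eps^{q+N+2}C\ge\eps^{2q+3}C$.
\end{proof}

\section{Proofs}\label{S:proofs}

The core of the paper is the following theorem on bridges, in which no exponents appear.

\begin{thm}\label{T:overlap}
There is an absolute constant $\eps\in(0,1)$ such that every bridge in the plane satisfies
\begin{equation*}
\pi\big\{\min\{\theta_1,\theta_2\}\ge2\eps\big\}\ge\eps\qquad\text{or}\qquad\pi\big\{\min\{\theta_1^*,\theta_2^*\}\ge2\eps\big\}\ge\eps.
\end{equation*}
\end{thm}

\begin{proof}
Suppose that there is a sequence of bridges whose $n$-th term violates both inequalities with $\eps=1/n$. We pass to subsequences without further notice.

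\smallskip
\emph{Step 1. A set of edges.}
Outside a set of $\pi$-measure at most $2/n$, one of $\theta_1,\theta_2$ and one of $\theta_1^*,\theta_2^*$ are less than $2/n$. One of the four combinations holds on a set $\cE$ with $\pi(\cE)\ge1/5$. On the random path $s\,y\,x\,t$ we then have
\begin{equation}\label{small}
\E[O;\,(x,y),(x,t)\in\cE]+\E[O^*;\,(x,y),(s,y)\in\cE]\le4/n.
\end{equation}
This property survives transposition and shrinking of $\cE$. So we may assume that $\pi(\cE)\ge1/10$ and
\begin{equation}\label{dominant}
u^*\le u\quad\text{on }\cE.
\end{equation}

Let $\eta=1/80$. By \eqref{rank}, after removing a set of measure at most $4\eta$, all $(x,y)\in\cE$ satisfy
\begin{equation}\label{central}
\min\big\{\mu_y\{a\le a(x)\},\ \mu_y\{a\ge a(x)\},\ \nu_x\{b\le b(y)\},\ \nu_x\{b\ge b(y)\}\big\}\ge\eta.
\end{equation}
Shrink $\cE$ once more, so that both signs from Lemma~\ref{L:side} are constant on it. We retain $\pi(\cE)\ge\eta$. Changing the sign of one coordinate in both $x$ and $y$ preserves everything said so far. Hence we may assume that, for $(x,y)\in\cE$ and all $s,t\in\R^2$,
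\begin{equation}\label{orient}
\begin{aligned}
\ell(x,t)>\ell(x,y)+\log(1/\eta)&\quad\text{implies}\quad b(t)<b(y),\\
\ell(s,y)>\ell(x,y)+\log(1/\eta)&\quad\text{implies}\quad a(s)<a(x).
\end{aligned}
\end{equation}

\smallskip
\emph{Step 2. Comparison of the outer edges of a path.}
Consider the random path $s\,y\,x\,t$ and the events
\begin{align*}
\mathcal H&=\{(x,y),(x,t)\in\cE,\ \ell(s,y)\le\ell(x,y)\},\\
\mathcal H^*&=\{(x,y),(s,y)\in\cE,\ \ell(x,t)\le\ell(x,y)\}.
\end{align*}
Proposition~\ref{P:poisson} and its transpose, together with \eqref{M} and \eqref{small}, give
\begin{align}
\ell(s,y)+u^*(s,y)&\prec\ell(x,t)+u^*(x,t)&&\text{on }\mathcal H,\label{P}\\
\ell(x,t)+u(x,t)&\prec\ell(s,y)+u(s,y)&&\text{on }\mathcal H^*.\label{Pstar}
\end{align}
Put $\Delta=\ell(x,t)-\ell(s,y)$. By \eqref{P}, \eqref{dominant} and Lemma~\ref{L:basic}(b),
\begin{equation*}
0\prec\Delta+u(x,t)\preceq\Delta+2\log(1+|\Delta|)\quad\text{on }\mathcal H.
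\end{equation*}
The last expression is bounded above on every half-line $\Delta\le R$. Therefore
\begin{equation}\label{lex}
\ell(s,y)\prec\ell(x,t)\quad\text{on }\mathcal H.
\end{equation}

\smallskip
\emph{Step 3. A configuration of positive probability.}
Consider the random tree
\begin{equation*}
\begin{array}{ccccccccc}
t'&\text{---}&x'&\text{---}&y&\text{---}&s&\text{---}&t''\\
&&&&|&&&&\\
&&y'&\text{---}&x&\text{---}&t_0&&\\
&&&&|&&&&\\
&&&&t&&&&
\end{array}
\end{equation*}
Let $\cG$ be the event that all eight edges belong to $\cE$ and
\begin{gather*}
\ell(x',y)\ge\ell(x,y)\ge\ell(s,y)\ge\ell(s,t''),\qquad\ell(x',y)\ge\ell(x',t'),\\
\ell(x,y')\ge\ell(x,y)\ge\ell(x,t_0)\ge\ell(x,t).
\end{gather*}
We claim that $\PP(\cG)$ is bounded away from zero. Put $\cE_0=\cE$. Let $\cE_{i+1}$ consist of those $(x,y)\in\cE_i$ for which the two sets
\begin{equation*}
\{t:(x,t)\in\cE_i,\ \ell(x,t)\ge\ell(x,y)\},\qquad\{t:(x,t)\in\cE_i,\ \ell(x,t)\le\ell(x,y)\}
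\end{equation*}
have $\nu_x$-measure at least $\eta/16$, and the two transposed sets have $\mu_y$-measure at least $\eta/16$. By \eqref{rank}, $\pi(\cE_i\setminus\cE_{i+1})\le\eta/4$, so $\pi(\cE_2)\ge\eta/2$. Choose first $(x,y)$ in $\cE_2$, then the edges leading to $x',s,y',t_0$ in $\cE_1$, and then those leading to $t',t'',t$ in $\cE_0$. This shows that $\PP(\cG)\ge(\eta/2)(\eta/16)^7$.

In Steps 4 and 5 all relations are meant on $\cG$. Put
\begin{equation*}
\beta=\ell(x,y)-\ell(x,t),\qquad\gamma=\ell(s,y)-\ell(s,t).
\end{equation*}

\smallskip
\emph{Step 4. Gaps between the levels.}
Applying \eqref{lex} to the paths $s\,y\,x\,t$ and $x\,y\,x'\,t'$, we get
\begin{equation}\label{gap1}
\ell(s,y)\prec\ell(x,t)\le\ell(x,y)\prec\ell(x',t')\le\ell(x',y).
\end{equation}
Applying \eqref{Pstar} to the paths $x\,y\,x'\,t'$ and $s\,y\,x'\,t'$, we then get
\begin{equation*}
0\prec\ell(x',t')-\ell(x,y)\prec u(x,y),\qquad\beta\prec\ell(x',t')-\ell(s,y)\prec u(s,y).
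\end{equation*}
The vertex $y$ has the law $\nu_x$ given $(x,y',t)$, and the law $\nu_s$ given $(s,t'')$. So Lemma~\ref{L:basic}(b) turns these relations into
\begin{equation}\label{gap2}
\ell(x,t)\prec\ell(x,y)\prec\ell(x,y'),\qquad\beta\prec\ell(s,y)-\ell(s,t'').
\end{equation}

Next let $h=\min\{1,\kappa(s,\cdot)^2/\kappa(s,y)^2\}$. Use parts (a) and (c) of Lemma~\ref{L:basic}, and then \eqref{Pstar} for the path $s\,y\,x\,t_0$. This gives
\begin{equation*}
-2\gamma_+=\log h(t)\preceq\ell(x,t)-\ell(s,y)-u(s,y)\prec\ell(x,t)-\ell(x,t_0)\le0.
\end{equation*}
Thus $\gamma$ tends to infinity and $0\le\ell(x,t_0)-\ell(x,t)\prec2\gamma$. By \eqref{dominant} and Lemma~\ref{L:basic}(b) with $\tau=\ell(x,t_0)$, we conclude that
\begin{equation}\label{gamma}
0\prec\gamma,\qquad u^*(x,t)\preceq2\log(1+|\gamma|).
\end{equation}

\smallskip
\emph{Step 5. Positions in the plane.}
By \eqref{orient}, \eqref{gap1} and \eqref{gap2}, with high probability
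\begin{equation}\label{order}
a(x')<a(x)<a(s),\qquad b(y')<b(y)<b(t).
\end{equation}
Then a strict convex combination of $x'-x$ and $s-x$ is vertical, and a strict convex combination of $y'-y$ and $t-y$ is horizontal. Consequently, a combination with positive coefficients of the four numbers
\begin{equation*}
(x'-x)\cdot(y'-y),\quad(x'-x)\cdot(t-y),\quad(s-x)\cdot(y'-y),\quad(s-x)\cdot(t-y)
\end{equation*}
vanishes. By Lemma~\ref{L:basic}(a) and its transpose,
\begin{equation*}
\ell(x',y')\preceq\ell(x,y'),\qquad\ell(x',t)\preceq\ell(x,t),\qquad\ell(s,y')\preceq\ell(s,y).
\end{equation*}
In view of \eqref{cross}, the first two numbers are $\preceq\ell(x,y)-\ell(x',y)$ and the third is $\preceq\ell(x,y)-\ell(x,y')$. All three are thus negative with high probability, and so the fourth is positive. By \eqref{cross} it equals $\beta-\gamma$. Hence, with high probability,
\begin{equation}\label{gammabeta}
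\gamma\le\beta.
\end{equation}

Now \eqref{gap2} and \eqref{gammabeta} give $\ell(s,t'')\prec\ell(s,y)-\gamma=\ell(s,t)$. Since $(s,t'')\in\cE$, it follows from \eqref{orient} and \eqref{order} that $b(y)<b(t)<b(t'')$ with high probability. The edges $(s,y)$ and $(s,t'')$ satisfy \eqref{central}, so
\begin{equation*}
\nu_s\{b\le b(t)\}\ge\eta,\qquad\nu_s\{b\ge b(t)\}\ge\eta.
\end{equation*}
Thus Lemma~\ref{L:side}(b) applies to the pair $(s,t)$. We have $\ell(s,t)\prec\ell(s,y)\prec\ell(x,t)$ by \eqref{gamma} and \eqref{gap1}. So the set in that lemma contains $x$ and all other points $\xi$ with $j(\xi,t)=j(x,t)$. As $a(x)<a(s)$, with high probability
\begin{equation}\label{outside}
a(\xi)<a(s)\quad\text{for every }\xi\text{ with }j(\xi,t)=j(x,t).
\end{equation}

\smallskip
\emph{Step 6. Two copies of the configuration.}
Replace $\cG$ by a subevent of at least half its probability on which one of the following alternatives holds throughout:
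\begin{itemize}
\item[(I)] $\beta\le2\gamma$; in this case put $k=\lfloor\beta\rfloor$;
\item[(II)] $\beta>2\gamma$; in this case put $k=\lfloor\gamma\rfloor$.
\end{itemize}
The chosen formula defines $k$ on the whole probability space. Take two copies of the random tree that are conditionally independent given
\begin{equation*}
Z=(t,\,j(x,t),\,k),
\end{equation*}
and mark the second copy by bars. Each copy has the original law, so Steps 4 and 5 apply to both. By the Cauchy--Schwarz inequality and symmetry, the event
\begin{equation*}
\cG'=\cG\cap\bar\cG\cap\{a(x)\le a(\bar x)\}
\end{equation*}
has probability at least $\PP(\cG)^2/2$. From now on all relations are meant on $\cG'$. Consider the affine functions
\begin{equation*}
G=\ell(\cdot,y)-\ell(\cdot,t),\qquad H=\ell(\cdot,\bar y')-\ell(\cdot,t).
\end{equation*}
We have $G(x)=\beta$ and $G(s)=\gamma$. By \eqref{gap2}, $\bar\beta\prec H(\bar x)$.

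Let $w$ be the conditional probability, given $t$, of the value taken by $(j(x,t),k)$. Then $-\log w$ is the sum of $u^*(x,t)=u^*(\bar x,t)$ and of minus the logarithm of the conditional probability of $k$ given $(t,j(x,t))$. By Lemma~\ref{L:basic}(b),
\begin{equation*}
-\log w\preceq u^*(x,t)+2\log(1+|k|).
\end{equation*}
In both alternatives $0\le k\le2\min\{\gamma,\bar\gamma\}$ with high probability. Hence \eqref{gamma} gives $-\log w\prec\gamma$ and $-\log w\prec\bar\gamma$.

Given the first copy, the law of $\bar x$ is dominated by $\mu_t/w$. Since $\int e^G\,d\mu_t=1$, we get $\E[we^{G(\bar x)}]\le1$. Interchanging the copies, we get $\E[we^{H(x)}]\le1$ in the same way. Therefore, using \eqref{gammabeta},
\begin{equation}\label{last1}
G(\bar x)\prec\gamma,\qquad H(x)\prec\bar\gamma\preceq\bar\beta\prec H(\bar x).
\end{equation}

Let $w'$ be the conditional probability, given $(t,x,y)$, of the value taken by $k$. Given $t,x,y,k$ and the second copy, the law of $s$ is dominated by $\mu_y/w'$. Hence $\E[w'\kappa(s,\bar y')/\kappa(s,y)]\le1$, and so
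\begin{equation*}
H(s)=\ell(s,\bar y')-\ell(s,y)+\gamma\preceq\gamma-\log w'.
\end{equation*}
In the alternative (I) we have $w'=1$, so $H(s)\preceq\gamma\preceq\beta\le\bar\beta+1$. In the alternative (II), Lemma~\ref{L:basic}(b) gives $H(s)\preceq\gamma+2\log(1+|k|)\preceq2k\le2\bar\gamma<\bar\beta$. In either case
\begin{equation}\label{last2}
H(s)\prec H(\bar x).
\end{equation}

Since $\PP(\cG')$ is bounded away from zero, for large $n$ there is an outcome in $\cG'$ with the following properties: \eqref{order}, \eqref{gammabeta} and \eqref{outside} hold for both copies, and
\begin{equation*}
G(\bar x)<\gamma,\qquad\max\{H(x),H(s)\}<H(\bar x).
\end{equation*}
By \eqref{outside}, $a(x)\le a(\bar x)<a(s)$. So the segment $[x,s]$ contains a point $\xi=\bar x+(0,\lambda)$. As $G$ and $H$ are affine,
\begin{equation*}
G(\xi)\ge\min\{\beta,\gamma\}=\gamma>G(\bar x),\qquad H(\xi)\le\max\{H(x),H(s)\}<H(\bar x).
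\end{equation*}
These inequalities say that
\begin{equation*}
\lambda\,(b(y)-b(t))>0,\qquad\lambda\,(b(\bar y')-b(t))<0.
\end{equation*}
But $b(y)<b(t)$ and $b(\bar y')<b(t)$ by \eqref{order}. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Minkowski's integral inequality,
\begin{equation*}
\bigg(\int(Kf_{z,n})^p\,d\rho(z)\bigg)^{\frac1p}\le K\bigg[\bigg(\int f_{z,n}^p\,d\rho(z)\bigg)^{\frac1p}\bigg].
\end{equation*}
The function in the square brackets has norm $1$ in $L^p(\sigma)$. Thus $C_3\le C$, and $C_4\le C$ by duality.

Conversely, let $C^{(n)}$ be the best constant in \eqref{main} for the restrictions of $\omega$ and $\sigma$ to $X_n$ and $Y_n$. The testing constants of these restrictions do not exceed $C_3$ and $C_4$. With $\eps$ from Theorem~\ref{T:overlap}, Proposition~\ref{P:testing} gives
\begin{equation*}
C^{(n)}\le\eps^{-2p'-3}C_3+\eps^{-2q-3}C_4.
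\end{equation*}
By monotone convergence, $C=\sup_nC^{(n)}$. Hence $C\approx C_3+C_4$ for all $1<p,q<\infty$, which proves the case (ii).

If $p\le q$, Minkowski's inequality in $L^{q/p}(\omega)$ and in $L^{p'/q'}(\sigma)$ shows that the suprema in $C_3$ and $C_4$ may be restricted to point masses. So $C_3=C_1$ and $C_4=C_2$, which proves the case (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:laplace}]
Apply Theorem~A to $d\sigma=v^{1-p'}dy$ on $Q$ and $d\omega=w(-x)\,dx$ on $-Q$, with $Y_n=-X_n=[1/n,n]^2$. By the last sentence of Proposition~\ref{P:testing}, only $z\in-Q$ is needed in $C_1$ and only $z\in Q$ in $C_2$. The resulting quantities are the two terms in the statement.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $m,m'\in\mathbb N$, and let $\mathbb T$ be the circle with its normalized measure. For $1\le i\le m$, $1\le k\le m'$ and $\alpha\in\mathbb T$ put
\begin{equation*}
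x_i(\alpha)=2^i(\cos\alpha,\sin\alpha,1),\qquad y_k(\alpha)=2^k(\cos\alpha,\sin\alpha,-1).
\end{equation*}
Let $\omega$ be the sum of the images of $2^{ip/2}d\alpha$ under the maps $x_i$, and let $\sigma$ be the sum of the images of $2^{kp'/2}d\alpha$ under the maps $y_k$. The formulas
\begin{equation*}
f_k=2^{kp'/(2p)}f\circ y_k,\qquad(Kf)_i=2^{i/2}(Kf)\circ x_i
\end{equation*}
identify $L^p(\sigma)$ and $L^p(\omega)$ isometrically with $\ell^p$-sums of copies of $L^p(\mathbb T)$. In these terms
\begin{equation*}
(Kf)_i=\sum_kh_{i+k}*f_k,\qquad h_l(\alpha)=2^{l/2}e^{-2^l(1-\cos\alpha)}.
\end{equation*}
For $\lambda\ge0$ we have $\int_{\mathbb T}e^{-\lambda(1-\cos\alpha)}d\alpha\approx(1+\lambda)^{-1/2}$, so $\int_{\mathbb T}h_l\approx1$. Young's inequality and the choice $f_k\equiv1$ now give
\begin{equation}\label{example}
\|Kf\|_{L^p(\omega)}\lesssim m^{1/p}\sum_k\|f_k\|_p,\qquad C\approx m^{1/p}(m')^{1/p'}.
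\end{equation}

Let $f(y)=e^{z\cdot y}$ with $z\in\R^3$. Put $r=|(z_1,z_2)|$ and $\delta=r-z_3$. Then
\begin{equation*}
\|f_k\|_p\approx d_k:=c_ke^{2^k\delta},\qquad c_k=2^{kp'/(2p)}(1+2^kr)^{-1/(2p)},
\end{equation*}
and $1<2^{(p'-1)/(2p)}\le c_{k+1}/c_k\le2^{p'/(2p)}$. We claim that $\sum_kd_k\lesssim\max_kd_k$. If $\delta\ge0$, the sequence $d_k$ increases geometrically and the claim is clear. If $\delta<0$, let $k_0$ be the largest $k\le m'$ with $2^k|\delta|\le1$, or $k_0=1$ if there is none. The terms with $k\le k_0$ add up to $\lesssim d_{k_0}$. If $k_0<k\le m'$, then $2^{k_0}|\delta|>1/2$, so
\begin{equation*}
d_k/d_{k_0}\le2^{(k-k_0)p'/(2p)}\exp\big(-(2^{k-k_0}-1)/2\big),
\end{equation*}
which is summable in $k-k_0$. The claim follows. By \eqref{example}, $C_1\lesssim m^{1/p}$, and by symmetry $C_2\lesssim(m')^{1/p'}$. Taking $m'=m$ proves (i) for $d=3$. For larger $d$, embed $\R^3$ in $\R^d$.

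For (ii) take $m'=1$, so that $C\approx m^{1/p}$ and $C_2\lesssim1$. On the support of $\sigma$ we have $x\cdot y=x_1y_1+x_2y_2-2x_3$. Project the measures $e^{-2px_3}\omega$ and $\sigma$ to the first two coordinates; the projection is injective on both supports. The planar problem so obtained has the same constant $C$. Its dual test function $e^{z_1x_1+z_2x_2}$ corresponds to the exponential $e^{z_1x_1+z_2x_2-2(p-1)x_3}$ on $\R^3$, with the same norm and the same image under the adjoint operator. So its constant $C_2$ is also $\lesssim1$.
\end{proof}

\end{document}
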